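\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\title{A short proof of compactness for transfer operators of
ultradifferentiable expanding maps of the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\p}[1]{\left(#1\right)}
\newcommand{\va}[1]{\left| #1 \right|}
\newcommand{\n}[1]{\left\| #1 \right\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\maketitle

\begin{abstract}
J\'ez\'equel proved that the transfer operator of a $\cC^\infty$ expanding map
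of the circle is compact on a suitable Hilbert space of smooth functions, and he
bounded its singular values in terms of the Denjoy--Carleman class of the map.
We obtain the same theorem, with the same bound, from one contour integral and
Parseval's identity. The integral shows that the operator sends the space into a
smaller one, as in Ruelle's argument for analytic maps. It also yields a nuclear
power decomposition on the same space.
\end{abstract}

\medskip

The transfer operator of a real-analytic expanding map is compact for a simple
reason, found by Ruelle \cite{Rue}: it enlarges the domain on which a function
is holomorphic, and restriction to a smaller domain is a compact operation. The
purpose of this note is to show that the same reason applies to every smooth
expanding map of the circle $\Sone = \R/\Z$, that is, to every $\cC^\infty$ map
$T : \Sone \to \Sone$ with $\va{T'} \geq \lambda$ for some constant
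$\lambda > 1$. This gives a short proof of the following result of
J\'ez\'equel \cite{Jez}, and of its quantitative form, Theorem \ref{thmquant}
below.

\begin{thm}\label{thmmain}
For every $\cC^\infty$ expanding map $T$ of the circle, the transfer operator
\begin{equation}\label{eqL}
\cL u(x) = \sum_{Ty = x} \frac{u(y)}{\va{T'(y)}}
\end{equation}
is compact on some Hilbert space $\cH$ that embeds continuously in
$\cC^\infty(\Sone)$ and in which the trigonometric polynomials are dense.
\end{thm}

The only earlier proof that we know is the one in \cite{Jez}. It estimates the
Fourier matrix of $\cL$ by Fa\`a di Bruno's formula and two combinatorial
identities, groups the entries into Paley--Littlewood blocks, and sums the blocks
on each side of the diagonal by separate arguments. Our proof of Theorems
\ref{thmmain} and \ref{thmquant} needs none of these steps. We write the $k$th
derivative of $\cL u$ in terms of a single residue and bound it by Cauchy's
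inequality. It follows that $\cL$ maps $\cH_R$ into $\cH_{R/\theta}$, for a scale
of spaces $(\cH_R)_{R>0}$ and some $\theta > 1$. The inclusion of
$\cH_{R/\theta}$ in $\cH_R$ is diagonal in the Fourier basis, and the bound on
singular values is read off from its entries.

The same residue gives the second theorem of \cite{Jez}, a nuclear power
decomposition in the sense of Baladi and Tsujii \cite{BT}. It concerns the
dynamical determinant, defined near $z = 0$ by
\begin{equation}\label{eqd}
d(z) = \exp\p{- \sum_{n \geq 1} \frac{z^n}{n}
\sum_{T^n y = y} \frac{1}{\va{1 - (T^n)'(y)}}}.
\end{equation}
An operator on a Hilbert space is called nuclear of order $0$ if it is compact
and its singular values belong to $\ell^p$ for all $p > 0$.

\begin{thm}\label{thmnpd}
The space $\cH$ in Theorems \ref{thmmain} and \ref{thmquant} can be chosen so
that $\cL = \cL_b + \cL_c$, where $\cL_b$ is compact with spectral radius $0$ and
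$\cL_c$ is nuclear of order $0$, and so that $d$ extends to $\C$ as the entire
function
\[
d(z) = \det\p{I - z (I - z \cL_b)^{-1} \cL_c}.
\]
\end{thm}

Several ingredients are borrowed. The statements, and the idea of weighting
Fourier coefficients with the function $w$ of \S\ref{secdc}, come from
\cite{Jez}. Bounding approximation numbers of a transfer operator by those of an
inclusion is the method of Bandtlow and Jenkinson \cite{BJ} in the analytic case.
The device of replacing a smooth function by a Taylor polynomial, and applying
Cauchy's inequality on a disc that depends on the degree, was used by Rudin
\cite{Rud} to estimate the derivatives of $1/f$. Our residue identity is a form
of Lagrange's inversion formula, which also enters Komatsu's ultradifferentiable
implicit function theorem \cite{Kom}. What we add is the observation that these
last two tools together retain the exponential gain due to expansion, so that
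Ruelle's argument goes through. For related results, see Nakagawa \cite{Nak} on
compact transfer operators for subshifts, and Wormell \cite{Wor} on the nearly
triangular Fourier matrix of $\cL$.

Notation for Denjoy--Carleman classes is set up in \S\ref{secdc}. Theorems
\ref{thmmain} and \ref{thmquant} are proved in \S\ref{sech}, and Theorem
\ref{thmnpd} in \S\ref{secnpd}. We work out two examples in \S\ref{secex} and
allow weights in the appendix. No result of \cite{Jez} is used. We do not revisit
the estimates on the growth of $d$ that are also given there.

\section{Denjoy--Carleman classes}\label{secdc}

Let $\N = \{0,1,2,\dots\}$. Fix a non-decreasing sequence $(m_k)_{k \in \N}$ of
positive numbers and put $M_k = m_k^k$. Thus $M_0 = 1$ and
\begin{equation}\label{eqroot}
M_j \leq m_k^j \quad \text{for } 0 \leq j \leq k.
\end{equation}
The sequences $M$ considered in \cite{Jez} are logarithmically convex with
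$M_0 = 1$. They are all of this form, since $k^{-1} \log M_k$ is then the slope
of a chord of a convex sequence and so does not decrease.

The class $\cC^M$ consists of the smooth functions $f : \Sone \to \C$ for which
there are $C_0, R_0 > 0$ with
\begin{equation}\label{eqdc}
\| f^{(k)} \|_\infty \leq C_0 R_0^k \, k! \, M_k \quad \text{for all } k \in \N.
\end{equation}
Any smooth $f$ lies in such a class: take $m_0 = 1$ and
$m_k = 1 + \max_{1 \leq j \leq k} \| f^{(j)} \|_\infty^{1/j}$. For $x > 0$ and
$\xi \geq 0$, set
\[
w(x) = \inf_{k \in \N} x^k k! M_k, \qquad
W(\xi) = \sup_{k \in \N} \frac{\xi^k}{k! M_k},
\]
so that $W(1/x) = 1/w(x)$. As $M_k \geq m_0^k$, both extrema are attained. The
function $W$ is at least $1$, is non-decreasing, and grows faster than every
polynomial.

\begin{lm}\label{lmw}
If $\theta > 1$, then $w(x)/w(\theta x) \to 0$ as $x \to 0$.
\end{lm}

\begin{proof}
Let $j(x)$ be an index at which the infimum defining $w(x)$ is attained. Using
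the index $j(\theta x)$ to bound $w(x)$, and comparing the indices $j(x)$ and
$j(x)+1$, we get
\begin{equation}\label{eqj}
\frac{w(x)}{w(\theta x)} \leq \theta^{-j(\theta x)}
\qquad \text{and} \qquad
(j(x)+1) \frac{M_{j(x)+1}}{M_{j(x)}} \geq \frac{1}{x}.
\end{equation}
The second inequality forces $j(x) \to \infty$ as $x \to 0$.
\end{proof}

\section{Construction of the space $\cH$}\label{sech}

From now on, $\va{T'} \geq \lambda > 1$ and $T' \in \cC^M$. We number the
singular values of a compact operator from $0$, so that $\sigma_k$ is its
distance to the operators of rank at most $k$ (see \cite[Chapter II, \S 2]{GK}).
Since every smooth $T'$ lies in some class $\cC^M$, the next statement contains
Theorem \ref{thmmain}.

\begin{thm}\label{thmquant}
Let $1 < \theta < \lambda$. There are a Hilbert space $\cH$ with all the
properties listed in Theorem \ref{thmmain} and constants $C, A > 0$ such that the
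singular values of $\cL : \cH \to \cH$ satisfy
\[
\sigma_k \leq C \sup_{0 < x \leq 1/k} \frac{w(Ax)}{w(\theta A x)}
\quad \text{for all } k \geq 1.
\]
\end{thm}

Write $e_n(x) = e^{2 i \pi n x}$ and $\widehat{u}(n) = \int_{\Sone} u \, e_{-n}$.
For $R > 0$, let $\cH_R$ be the Hilbert space of those $u \in L^2(\Sone)$ for
which
\[
\n{u}_{\cH_R}^2 = \sum_{n \in \Z} W\p{\frac{2 \pi \va{n}}{R}}^2
\va{\widehat{u}(n)}^2
\]
is finite. The $e_n$ form an orthogonal basis of $\cH_R$. A supremum of
non-negative terms lies between any one of them and their sum, so Parseval's
identity gives
\begin{equation}\label{eqparseval}
\sup_{k \in \N} \frac{\| u^{(k)} \|_{L^2}}{R^k k! M_k}
\leq \n{u}_{\cH_R}
\leq \sum_{k \in \N} \frac{\| u^{(k)} \|_{L^2}}{R^k k! M_k}.
\end{equation}
By the first inequality, $\cH_R$ embeds continuously in $\cC^\infty(\Sone)$.

We need two standard facts about $\cL$. First, it is bounded on $L^2$, because
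$\va{\cL u}^2 \leq \cL 1 \cdot \cL (\va{u}^2)$ and $\cL$ preserves integrals.
Second, differentiating \eqref{eqL} along the inverse branches of $T$ gives
$(\cL u)' = \cL((u/T')')$ for smooth $u$. Hence
\begin{equation}\label{eqcomm}
(\cL u)^{(k)} = \cL (D_{T'}^k u), \qquad \text{where } D_f u = (u/f)'.
\end{equation}
The following lemma controls the powers of $D_f$.

\begin{lm}\label{lmkey}
Let $f, u : \Sone \to \C$ be smooth, let $k \in \N$, and let $r, \nu > 0$ be such
that $\va{f} - \sum_{j=1}^k \frac{r^j}{j!} | f^{(j)} | \geq \nu$ on $\Sone$.
Then, at every point,
\[
| D_f^k u | \leq \frac{\va{f} \, k!}{\nu^{k+1} r^k}
\sum_{j=0}^k \frac{r^j}{j!} | u^{(j)} |.
\]
\end{lm}

\begin{proof}
Fix $y \in \Sone$, and let $U(t)$ and $F(t)$ be the Taylor polynomials of degree
$k$ of $u(y+t)$ and $f(y+t)$. The value $D_f^k u(y)$ involves only derivatives of
$u$ and $f$ of order at most $k$ at $y$, so it equals $D_F^k U(0)$. Put
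$P(t) = \int_0^t F(s) \, \mathrm{d}s$. By hypothesis,
\[
\va{P(t)} \geq \nu \va{t} \quad \text{for all complex } t
\text{ with } \va{t} \leq r.
\]
If $V$ is holomorphic near $0$ and $j \geq 1$, then
\[
\Res_0 \frac{V}{P^{j+1}} = \frac{1}{j} \Res_0 \frac{D_F V}{P^j},
\]
since $(V/(F P^j))' = (D_F V)/P^j - j V/P^{j+1}$ and a derivative has no residue.
Apply this $k$ times and use $\Res_0 (V/P) = V(0)/F(0)$. As $P$ has no zero other
than $0$ in $\{\va{t} \leq r\}$, we obtain
\[
D_f^k u(y) = f(y) \, k! \Res_0 \frac{U}{P^{k+1}}
= \frac{f(y) \, k!}{2 i \pi} \int_{\va{t} = r}
\frac{U(t)}{P(t)^{k+1}} \, \mathrm{d}t.
\]
On the circle of integration, $\va{P} \geq \nu r$ and
$\va{U} \leq \sum_{j=0}^k \frac{r^j}{j!} | u^{(j)}(y) |$.
\end{proof}

Fix $\mu$ with $\theta < \mu < \lambda$. Let $C_0, R_0$ be constants for which
$T'$ satisfies \eqref{eqdc}, and choose $R_1$ so large that
$C_0 \sum_{j \geq 1} (R_0/R_1)^j \leq \lambda - \mu$. If $R \geq R_1$, $k \in \N$
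and $r = 1/(R m_k)$, then \eqref{eqroot} gives $r^j M_j \leq R^{-j}$ for
$0 \leq j \leq k$, and therefore
\begin{equation}\label{eqradius}
\va{T'} - \sum_{j=1}^k \frac{r^j}{j!} | T^{(j+1)} | \geq \mu.
\end{equation}
Below, $C$ denotes various constants that do not depend on $u$ or on any integer
index.

\begin{prop}\label{propgain}
If $R \geq R_1$, then $\cL$ is bounded from $\cH_R$ to $\cH_{R/\theta}$.
\end{prop}

\begin{proof}
Let $u \in \cH_R$, $k \in \N$ and $r = 1/(R m_k)$. For $j \leq k$, the first
inequality in \eqref{eqparseval} gives
\[
\frac{r^j}{j!} \| u^{(j)} \|_{L^2} \leq r^j R^j M_j \n{u}_{\cH_R}
\leq \n{u}_{\cH_R}.
\]
By \eqref{eqradius}, Lemma \ref{lmkey} applies with $f = T'$ and $\nu = \mu$.
Since $r^{-k} = R^k M_k$, we deduce from \eqref{eqcomm} that
\[
\| (\cL u)^{(k)} \|_{L^2} \leq C \| D_{T'}^k u \|_{L^2}
\leq C (k+1) \p{\frac{R}{\mu}}^k k! \, M_k \n{u}_{\cH_R}.
\]
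The second inequality in \eqref{eqparseval}, with $R/\theta$ in place of $R$, now
yields
\[
\n{\cL u}_{\cH_{R/\theta}}
\leq C \sum_{k \in \N} (k+1) \p{\frac{\theta}{\mu}}^k \n{u}_{\cH_R},
\]
and the series converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmquant}]
Take $\cH = \cH_R$ for any $R \geq R_1$, and let $A = R/(\pi \theta)$. For
$k \geq 1$, let $\Pi_k$ be the orthogonal projector onto the span of the $e_n$
with $\va{n} < k/2$. Its rank is at most $k$. Comparing the weights of $\cH_R$
and $\cH_{R/\theta}$, and setting $x = 1/(2 \va{n})$, we find
\[
\n{I - \Pi_k}_{\cH_{R/\theta} \to \cH_R}
= \sup_{\va{n} \geq k/2} \frac{W(2 \pi \va{n}/R)}{W(2 \pi \theta \va{n}/R)}
\leq \sup_{0 < x \leq 1/k} \frac{w(Ax)}{w(\theta A x)}.
\]
By Proposition \ref{propgain}, $\n{\cL - \Pi_k \cL}_{\cH \to \cH}$ is at most a
constant times the right-hand side, which tends to $0$ by Lemma \ref{lmw}. So
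$\cL$ is compact on $\cH$, and $\sigma_k$ obeys the stated bound.
\end{proof}

\section{Nuclear power decomposition}\label{secnpd}

We keep $\cH = \cH_R$, and require in addition that $R > R_1/(\mu - \theta)$. As
in \cite{BT,Jez}, the operator $\cL_c$ will be the part of $\cL$ that does not
lower frequencies. Its columns are the smooth functions
\[
v_\ell = \sum_{\va{n} \geq \va{\ell}} \widehat{\cL e_\ell}(n) \, e_n,
\qquad \ell \in \Z.
\]

\begin{lm}\label{lmcolumns}
The family $(v_\ell)_{\ell \in \Z}$ is bounded in $\cH$.
\end{lm}

\begin{proof}
Fix $k \geq 1$ and let $b_\zeta = D_{T' - \zeta}^k 1$. At each point of $\Sone$,
this is a holomorphic function of $\zeta$ in the disc $\va{\zeta} < \lambda$. For
$\va{\zeta} \leq \theta$, inequality \eqref{eqradius} allows us to apply Lemma
\ref{lmkey} with $f = T' - \zeta$, $\nu = \mu - \theta$ and $r = 1/(R_1 m_k)$.
Thus
\[
\n{b_\zeta}_\infty \leq K_k := C \p{\frac{R_1}{\mu - \theta}}^k k! \, M_k.
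\]
By Cauchy's inequality, $b_\zeta = \sum_{p \geq 0} \zeta^p c_p$ with
$\n{c_p}_\infty \leq \theta^{-p} K_k$.

Let $\va{n} \geq \max(\va{\ell},1)$. We integrate by parts $k$ times in
$\widehat{\cL e_\ell}(n) = \int_{\Sone} e^{2 i \pi (\ell y - n T(y))} \mathrm{d}y$
to get
\[
(2 i \pi n)^k \, \widehat{\cL e_\ell}(n)
= \int_{\Sone} b_{\ell/n}(y) \, e^{2 i \pi (\ell y - n T(y))} \mathrm{d}y
= \sum_{p \geq 0} \p{\frac{\ell}{n}}^p \widehat{\cL(c_p e_\ell)}(n).
\]
Take the $\ell^2$ norm over these $n$. As $\va{\ell/n} \leq 1$, it follows that
\[
\| v_\ell^{(k)} \|_{L^2} \leq \sum_{p \geq 0} \n{\cL(c_p e_\ell)}_{L^2}
\leq C K_k.
\]
Also $\n{v_\ell}_{L^2} \leq \n{\cL e_\ell}_{L^2} \leq C$. Since
$R > R_1/(\mu - \theta)$, the lemma follows from \eqref{eqparseval}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmnpd}]
Set $\cL_c u = \sum_{\ell \in \Z} \widehat{u}(\ell) v_\ell$ and
$\cL_b = \cL - \cL_c$. Since
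$\va{\widehat{u}(\ell)} \leq \n{u}_{\cH}/W(2 \pi \va{\ell}/R)$, Lemma
\ref{lmcolumns} shows that $\cL_c$ is bounded on $\cH$ and that
\[
\n{\cL_c - \cL_c \Pi_k}_{\cH \to \cH}
\leq C \sum_{\va{\ell} \geq k/2} \frac{1}{W(2 \pi \va{\ell}/R)}.
\]
This decays faster than every power of $k$, so $\cL_c$ is nuclear of order $0$.

The operator $\cL_b$ is therefore compact. By construction, $\cL_b e_\ell$ is a
combination of the $e_n$ with $\va{n} < \va{\ell}$. Suppose that its adjoint in
$\cH$ satisfies $\cL_b^* v = \eta v$ with $v \neq 0$, and pick $\ell$ with
$\widehat{v}(\ell) \neq 0$ and $\va{\ell}$ minimal. Then
$\eta \langle v, e_\ell \rangle_{\cH} = \langle v, \cL_b e_\ell \rangle_{\cH} = 0$,
so $\eta = 0$. Hence the compact operator $\cL_b^*$ has spectral radius $0$, and
so does $\cL_b$.

It remains to identify the determinant. Let $G(z) = (I - z \cL_b)^{-1}$ and
\[
Q(z) = I - z G(z) \cL_c = G(z) (I - z \cL).
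\]
Then $Q - I$ is entire with values in the trace class. Consequently $h = \det Q$
is entire, and $h'/h = \tr(Q' Q^{-1})$ wherever $Q$ is invertible
\cite[Chapter IV, \S 1]{GK}. For small $z$, differentiating $Q = G(I - z\cL)$
gives
\[
G^{-1} Q' Q^{-1} G = \cL_b (I - z \cL_b)^{-1} - \cL (I - z \cL)^{-1}
= - \sum_{n \geq 1} z^{n-1} (\cL^n - \cL_b^n).
\]
The series converges in trace norm, because
$\cL^n - \cL_b^n = \sum_{j=0}^{n-1} \cL^j \cL_c \cL_b^{n-1-j}$. As $h(0) = 1$, we
get $h(z) = \exp(- \sum_{n \geq 1} \frac{z^n}{n} \tr(\cL^n - \cL_b^n))$ near $0$.

We compute these traces in the basis $(e_k)$, where $\cL_b^n$ has zero diagonal.
The map $S : y \mapsto T^n y - y$ of the circle has non-vanishing derivative, so
it has a transfer operator $\cL_S$ given by \eqref{eqL}, and $\cL_S 1$ is smooth.
By Fourier inversion at the point $0$,
\begin{align*}
\tr(\cL^n - \cL_b^n)
&= \sum_{k \in \Z} \int_{\Sone} e^{- 2 i \pi k S(y)} \mathrm{d}y
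= \sum_{k \in \Z} \widehat{\cL_S 1}(k) \\
&= \cL_S 1(0) = \sum_{T^n y = y} \frac{1}{\va{1 - (T^n)'(y)}}.
\end{align*}
Comparing with \eqref{eqd}, we see that $h = d$ near $0$.
\end{proof}

\section{Examples}\label{secex}

The two inequalities \eqref{eqj} turn Theorem \ref{thmquant} into the explicit
rates found in \cite{Jez}.

\subsection{Gevrey and analytic maps}

Let $M_k = k!^{s-1}$ with $s \geq 1$. Then \eqref{eqj} gives
$j(x) + 1 \geq x^{-1/s}$, so that $\sigma_k \leq C \exp(- c k^{1/s})$ for some
$c > 0$. In the analytic case $s = 1$, Stirling's formula shows that $W(\xi)$ is
comparable to $(1 + \xi)^{-1/2} e^{\xi}$. The elements of $\cH_R$ are then
holomorphic on the strip $\va{\operatorname{Im} z} < 1/R$, and Proposition
\ref{propgain} is the classical statement that $\cL$ widens this strip.

\subsection{Classes stable under differentiation}

Suppose that $(k+1) M_{k+1} \leq B \gamma^k M_k$ for all $k$, with $B > 0$ and
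$\gamma > 1$. Then \eqref{eqj} gives $\gamma^{j(x)} \geq 1/(Bx)$, so that
$\sigma_k \leq C k^{- \log \theta / \log \gamma}$. In particular, if
$\gamma < \lambda$, any choice of $\theta$ between $\gamma$ and $\lambda$ makes
$\cL$ trace class.

\section*{Appendix: Weighted transfer operators}

Let $\psi \in \cC^M$ and $\cL_\psi u = \cL(\psi u)$.

\begin{prop}
Theorems \ref{thmquant} and \ref{thmnpd} hold for $\cL_\psi$, provided that the
term of \eqref{eqd} indexed by $n$ and $y$ is multiplied by
$\psi_n(y) = \prod_{j=0}^{n-1} \psi(T^j y)$.
\end{prop}

\begin{proof}
Choose $C_0, R_0$ so that \eqref{eqdc} holds for both $T'$ and $\psi$, and take
$R_1 \geq 2 R_0$. Write $N(u) = \sum_{j=0}^k \frac{r^j}{j!} | u^{(j)} |$, where
$r = 1/(R m_k)$ and $R \geq R_1$. Then $N(\psi) \leq 2 C_0$, and Leibniz's rule
gives $N(\psi u) \leq N(\psi) N(u) \leq 2 C_0 N(u)$. So the proof of Proposition
\ref{propgain} goes through when Lemma \ref{lmkey} is applied to $\psi u$. The
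proof of Lemma \ref{lmcolumns} goes through with
$b_\zeta = D_{T' - \zeta}^k \psi$. In the computation of the traces, $\cL_S 1$
becomes $\cL_S \psi_n$. Nothing else changes.
\end{proof}

\end{document}
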